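# Fusion rules of $\mathcal W_{1+\infty}$ and the topological vertex

Claude

*Autonomous unpublished manuscript*

**Abstract**

The completely degenerate representations of $\mathcal W_{1+\infty}$ labelled by triples of Young diagrams have the topological vertex as their character. We determine their fusion. For transcendental $h_2/h_1$ and every value of the rank parameter, the fusion product of two such representations exists and is a direct sum of representations of the same family. The multiplicities are products of three Littlewood–Richardson coefficients. The same rule holds for the corner algebras $Y_{N_1,N_2,N_3}$, with the diagrams restricted to hooks. The proof rests on a refinement of the character formula. Each representation is freely generated by creation modes from a space whose character is the reduced topological vertex, and this space is free over a polynomial ring, with rank counting standard tableaux.

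## 1 Introduction

The chiral algebra $\mathcal W_{1+\infty}$ has one generating field of each positive integer spin and depends on two parameters. It interpolates between the algebras $\widehat{\mathfrak u(1)}\times\mathcal W_N$ and has a triality symmetry [2,3,4]. Procházka [1] related it explicitly to the affine Yangian of $\mathfrak{gl}(1)$ [5,6], and this correspondence was developed further in [7,8]. He found that the characters of the degenerate representations inherited from $\mathcal W_N$ are topological vertices with two non-empty legs. He then proposed a larger family, labelled by three Young diagrams, whose characters are the full vertex. These are the Yangian versions of the MacMahon modules of Feigin, Jimbo, Miwa and Mukhin [9]. Their fusion was left in [1] as an open problem.

The same problem arises for the corner algebras $Y_{N_1,N_2,N_3}$ of Gaiotto and Rapčák [11], which are truncations of $\mathcal W_{1+\infty}$ [12,13]. There the three labels describe line defects on three interfaces, and gauge theory suggests that they fuse independently, as representations of three supergroups. Gaiotto and Rapčák also proposed that the degenerate representations are induced from smaller modules counted by the reduced topological vertex [14].

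The closest proved results concern two labels. Fusion of degenerate representations at irrational level was determined for the Virasoro algebra in [15], and for principal $\mathcal W$-algebras by Creutzig, Dhillon and Nakatsuka [16] and by Arakawa and Li [17]. The last two papers use Drinfeld–Sokolov reduction and Huang's tensor category of $C_1$-cofinite modules [18]. These methods do not cover our problem. The third label does not exist for $\mathcal W_N$, and we will see that no MacMahon module other than the vacuum is $C_1$-cofinite.

In this article we solve the problem for transcendental $h_2/h_1$ and arbitrary $\psi_0$. Let $S_\lambda$ be the MacMahon module with legs $\lambda=(\lambda^1,\lambda^2,\lambda^3)$. We prove that

$$
S_\lambda\boxtimes S_\mu\;\cong\;\bigoplus_\nu c^{\nu^1}_{\lambda^1\mu^1}\,c^{\nu^2}_{\lambda^2\mu^2}\,c^{\nu^3}_{\lambda^3\mu^3}\;S_\nu , \tag{1.1}
$$

where the $c$'s are Littlewood–Richardson coefficients. Here $\boxtimes$ is the universal target of logarithmic intertwining operators, so (1.1) also excludes logarithms and channels outside the family. We deduce the corresponding rule for all $Y_{N_1,N_2,N_3}$.

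We also strengthen the character formula of [1] to a structure theorem. If $\lambda$ has $n$ boxes in total, it gives

$$
\operatorname{ch}S_\lambda=M(q)\,\frac{K_\lambda(q)}{(1-q)(1-q^2)\cdots(1-q^n)} . \tag{1.2}
$$

The MacMahon function $M(q)$ counts creation modes, which act freely. The denominator counts $n$ commuting operators, which act freely on the quotient by the creation modes. The polynomial $K_\lambda$ counts the remaining generators, so its coefficients are non-negative. Their sum is the number of standard tableaux on $\lambda$.

**Overview of this article.** Section 2 states the known results that we use. Section 3 shows that the creation modes act freely. Section 4 introduces a finiteness condition that replaces $C_1$-cofiniteness and constructs an associative fusion product. It adapts the dimension bound of Nahm and Miyamoto [19,20] and the differential equation method of Huang [21,22]. Section 5 first proves the Pieri rule together with (1.2). It then derives (1.1) from Vafa's monodromy relation [23] and passes to the corner algebras.

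## 2 $\mathcal W_{1+\infty}$ and the affine Yangian

In this section we fix conventions, following [1], and collect the results taken from the literature.

### 2.1 Conventions

The Yangian $\mathcal Y$ has generators $e_j,f_j,\psi_j$ and relations (Y0)–(Y7) of [1]. The $e_j$ generate the subalgebra $\mathcal Y^+$. For a polynomial $p(u)=\sum p_ju^j$ we write $e[p]=\sum p_je_j$.

The parameters satisfy $h_1+h_2+h_3=0$, and **we assume throughout that $h_2/h_1$ is transcendental**. Put $\theta_1=h_2/h_1$, $\theta_2=h_3/h_2$ and $\theta_3=h_1/h_3$. Then each of the sets

$$
\{1,\theta_1,\theta_2,\theta_3\},\qquad\{h_1^{-1},h_2^{-1},h_3^{-1}\} \tag{2.1}
$$

is linearly independent over $\mathbb Q$. We fix the scale by $h_1h_2=-1$ and write

$$
N=\psi_0\in\mathbb C,\qquad \sigma_3=h_1h_2h_3,\qquad \kappa=-\sigma_3\psi_0,\qquad \Gamma=\mathbb Zh_1+\mathbb Zh_2 .
$$

A *module* is a direct sum of generalized $L_0$-eigenspaces whose weights lie in finitely many sets $\Delta+\mathbb Z_{\ge0}$. It splits according to the class of the weights modulo $\mathbb Z$. The level $|a|$ of a vector is measured from the lowest weight in its class, and $\operatorname{ch}$ counts states by level. The top vector of a highest weight module $Z$ is denoted by $|Z\rangle$.

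For a field $v(z)=\sum v_{(n)}z^{-n-1}$ of spin $s\geq1$, the mode $v_{(n)}$ raises the weight by $s-1-n$. We call it a *raising mode* if $n\le s-2$ and a *creation mode* if $n\le-1$. For a module $A$, let $C_1(A)$ be the span of the images of all creation modes, and put

$$
\overline A=A/C_1(A).
$$

### 2.2 Known results

**The chiral algebra** [3,4,8]. The algebra $V_N=\mathcal W_{1+\infty}$ is freely generated by fields $U_1=J,U_2,U_3,\ldots$, so its character is $M(q)$. Its structure constants are polynomial in $N$. They interpolate those given by the Miura transformation

$$
\prod_{j=1}^N(h_3\partial+J_j)=\sum_sU_s\,(h_3\partial)^{N-s}.
$$

Multiplication of Miura operators defines a coproduct $V_{N+N'}\to V_N\otimes V_{N'}$. It sends $U_s$ to $\sum_rU_r\otimes U_{s-r}$ plus terms with derivatives. Verma modules exist for arbitrary zero mode eigenvalues $u_s$ of the $U_s$.

**The Yangian action** [1,5,7,8]. Every $V_N$-module is a $\mathcal Y$-module, with $e_0=J_{-1}$, $f_0=-J_1$, $e_1=L_{-1}$ and $\psi_2=2L_0$. The generator $\psi_3$ equals $3U_{3,0}$ plus an expression in the modes of $U_1,U_2$ that is polynomial in $N$. On a highest weight vector,

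$$
\psi(u)=\frac{u-\kappa}{u}\,\frac{\mathcal U(u-h_3)}{\mathcal U(u)},\qquad
\mathcal U(u)=\sum_{s\ge0}\frac{(-1)^su_s}{u(u-h_3)\cdots(u-(s-1)h_3)} . \tag{2.2}
$$

The operator $\chi=\frac16(\psi_3-\sigma_3\psi_0\psi_2)$ satisfies $[\chi,e_j]=e_{j+1}$. We always shift it by a constant so that it kills the top vector. The Fock space $F_x$ of one boson with charge $x$ is a $V_1$-module of highest weight $(u-x-h_3)/(u-x)$, and on it

$$
\chi=\frac12\sum_{r,s>0}(a_{-r-s}a_ra_s+a_{-r}a_{-s}a_{r+s})+\sum_{r>0}\Big(x+\frac{\sigma_3(r-1)}2\Big)a_{-r}a_r . \tag{2.3}
$$

In a tensor product of highest weight modules of $V_N$ and $V_{N'}$, the top vector has weight $\psi^{(1)}(u)\psi^{(2)}(u-\kappa)$. If $\ell$ is the level operator, then

$$
\chi=\chi\otimes1+1\otimes(\chi+\kappa\ell)+\sigma_3\sum_{m>0}m\,J_m\otimes J_{-m}. \tag{2.4}
$$

Let $\mathrm{pr}$ be the projection onto the first factor that extracts the top component of the second. It commutes with $e_0$ and $\chi$, and hence with all of $\mathcal Y^+$.

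**Triality** [2,7]. The description above singles out $h_3$. For generic $\psi_0$, singling out $h_1$ or $h_2$ instead gives, after rescaling, the same chiral algebra with the same action of $\mathcal Y$.

**MacMahon modules** [9,6,1]. A box $y\in\mathbb Z_{\ge0}^3$ has weight $h_\square=\sum y_ih_i$. For cyclic $(i,j,k)$, the leg $\lambda^i$ is a Young diagram in the $(y_j,y_k)$-plane, and its boxes have content $y_j-y_k$. The $\mathcal Y$-module $S_\lambda$ has a basis $|\pi\rangle$ of plane partitions with legs $\lambda$. We call the smallest one $\pi_\lambda$. The eigenvalues

$$
\psi_\pi(u)=\frac{u-\kappa}{u}\prod_{\square\in\pi}\varphi(u-h_\square),\qquad \varphi(u)=\prod_{i=1}^3\frac{u+h_i}{u-h_i},
$$

are distinct, and $\psi_\lambda=\psi_{\pi_\lambda}$ is the highest weight. In the product, a half-infinite row in direction $i$ starting at a box of weight $x$ contributes $\varphi_i(u-x)$, where

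$$
\varphi_i(u)=\frac{u(u+h_i)}{(u-h_j)(u-h_k)} .
$$

The generator $e_j$ adds a box with amplitude $h_\square^jE$. The generator $f_j$ removes one with amplitude $h_\square^j(h_\square-\kappa)F$. The factors $E,F$ depend on the configuration and the box, but they are non-zero and independent of $j$ and $N$.

The boxes that can be added to a given $\pi$ have distinct weights. Hence $S_\lambda$ is generated by $|\pi_\lambda\rangle$ for every $N$, and it is irreducible if $\kappa\notin\Gamma$. We write $X_i$ for the module with a single box on the $i$-th leg.

**The topological vertex** [10]. We have $\operatorname{ch}S_\lambda=M(q)\,\mathcal C_\lambda(q)$. Up to a power of $q$ and transpositions of diagrams, the reduced vertex $\mathcal C_\lambda$ has the form $s_{\lambda^3}\sum_\eta s_{\lambda^1/\eta}s_{\lambda^2/\eta}$. Each Schur function is evaluated at a sequence that differs from $(q^{1/2},q^{3/2},\ldots)$ in finitely many places.

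The $k$-th power sum of such a sequence is $\frac1{k(1-q)}+O(1)$ as $q\to1$. The term $\eta=\emptyset$ therefore dominates, and

$$
\mathcal C_\lambda(q)\sim\frac{d_\lambda}{(1-q)^{|\lambda|}},\qquad d_\lambda=\prod_{i=1}^3\frac{\dim\lambda^i}{|\lambda^i|!}. \tag{2.5}
$$

Here $\dim\lambda^i$ counts standard tableaux. The branching rule for symmetric groups gives $\sum_\square d_{\mu+\square}=d_\mu$, where $\square$ runs over the boxes that can be added to one fixed leg.

**The spanning lemma** [25]. Let a vertex algebra $\mathcal V$ be strongly generated by an ordered set of homogeneous fields of positive spin. Suppose that $A=A^0+C_1(A)$ with $A^0$ graded. Then $A$ is spanned by ordered monomials in the creation modes of these fields acting on $A^0$, and

$$
\operatorname{ch}A\le\operatorname{ch}\mathcal V\cdot\operatorname{ch}\overline A \tag{2.6}
$$

coefficientwise. Indeed, for Li's filtration $\operatorname{gr}\mathcal V$ is commutative, and $A^0$ generates $\operatorname{gr}A$ over it.

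### 2.3 First consequences

**Two operator products.** Take $N$ to be a large integer and discard all terms with derivatives of the $J_j$. Then $U_s$ becomes an elementary symmetric polynomial. The product $(U_s)_{(0)}U_{s'}$ becomes zero. The product $(U_3)_{(1)}U_s$ becomes $\sum_j\partial_{J_j}U_3\,\partial_{J_j}U_s$, which equals $-(s+1)U_{s+1}$ modulo products. Thus for all $N$, modulo derivatives and normally ordered products,

$$
(U_s)_{(0)}U_{s'}\equiv0,\qquad (U_3)_{(1)}U_s\equiv-(s+1)U_{s+1}\quad(s\geq3). \tag{2.7}
$$

**All values of $N$.** The modes $J_n$ and $L_n$ are given by nested commutators in $\mathcal Y$ [1]. We obtain $U_{3,0}$ from $\psi_3$, the other modes of $U_3$ from $[L_n,U_{3,0}]$, and the higher fields from (2.7). Up to any given level, every mode is therefore a polynomial in $N$ and the Yangian generators. In particular, submodules and homomorphisms are the same for $V_N$ and $\mathcal Y$.

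For $\kappa\notin\Gamma$, it follows that $S_\lambda$ is the irreducible $V_N$-module of weight $\psi_\lambda$. The module axioms are polynomial in $N$, so $S_\lambda$ is a $V_N$-module for every $N$.

Since $L_{-1}|S_\emptyset\rangle=0$, there is a surjection $V_N\to S_\emptyset$. It is an isomorphism because the characters agree, and its inverse is then also polynomial in $N$. Transporting all three descriptions of the algebra to $S_\emptyset$, we see that triality extends to every $\psi_0$.

**Highest weights.** Multiplying $\psi(u)$ by $\varphi_i(u-x)$ changes the conformal weight by

$$
\frac12\Big(1+\frac{\kappa}{h_i}\Big)-\frac x{h_i}. \tag{2.8}
$$

Let $\operatorname{cont}$ denote the sum of the contents of a diagram. The conformal weight of $S_\lambda$ is then

$$
\Delta_\lambda\equiv\sum_i\big(|\lambda^i|\,\Delta_{X_i}-\theta_i\operatorname{cont}\lambda^i\big)\pmod{\mathbb Z}. \tag{2.9}
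$$

By (2.1), adding different boxes to one leg of $\mu$ gives weights $\Delta_{\mu+\square}$ in different classes modulo $\mathbb Z$.

The weight $\psi_\lambda$ determines $\lambda$. To see this, reduce the zeros and poles of the row factors modulo $\mathbb Zh_i$. Rows in the other two directions drop out. A row in direction $i$ of content $c$ leaves a double zero at $ch_j$ and poles at $(c\pm1)h_j$. This determines the contents of $\lambda^i$ with their multiplicities, and hence $\lambda^i$.

## 3 Creation modes and the topological vertex

We now explain the factor $M(q)$ in the character. The argument is modelled on the freeness of Hopf modules, with the Miura coproduct supplying the coaction.

### 3.1 Coproduct with the vacuum

Indicating the value of $\psi_0$ in brackets, we claim that for all $N,N'$ there is a homomorphism

$$
S_\lambda[N+N']\longrightarrow T=S_\lambda[N]\otimes V_{N'},\qquad |S_\lambda\rangle\mapsto\tau=|S_\lambda\rangle\otimes|0\rangle . \tag{3.1}
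$$

Let $T^0=\mathcal Y^+\tau$, which $\mathrm{pr}$ maps onto $S_\lambda$. We first assume $\kappa\notin\mathbb Q\Gamma$ and show that $\mathrm{pr}$ is injective on $T^0$. By the triangularity of (2.4), the eigenvalues of $\chi$ on $\ker\mathrm{pr}$ lie in $\Gamma+\ell\kappa$ with $\ell\geq1$. It is enough to show that those on $T^0$ lie in $\Gamma$.

For each level $k$ we find a non-zero polynomial $p_k$, with roots in $\Gamma$, such that $e[p]T^0_k=0$ for all multiples $p$ of $p_k$. This suffices, because $T^0_{k+1}$ is then a quotient of $\mathbb C[u]/(p_k)\otimes T_k^0$, on which $\chi$ acts as $u+\chi$.

For $k=0$, we use (2.4) and $J_1e_j|S_\lambda\rangle=\psi_j|S_\lambda\rangle$ to solve the recursion $e_{j+1}\tau=\chi e_j\tau$. The result is

$$
e(u)\tau=e(u)|S_\lambda\rangle\otimes|0\rangle+\frac{\psi_\lambda(u)}{u-\kappa}\,|S_\lambda\rangle\otimes J_{-1}|0\rangle .
$$

The zero of $\psi_\lambda$ cancels the denominator. All poles therefore lie in $\Gamma$, which gives $p_0$.

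For the induction step, let $u_1^au_2^b$ act on $T_k^0$ as $e_ae_b$. All multiples of $p_k(u_2)$ act by zero. By (Y1), so do all multiples of $p_k(u_1)\prod_i(u_1-u_2-h_i)$. These two polynomials have finitely many common zeros, all in $\Gamma^2$. By the Nullstellensatz, the ideal they generate contains a suitable $p_{k+1}(u_1)$.

We have shown that every element of $\mathcal Y^+$ that kills $|S_\lambda\rangle$ also kills $\tau$. The annihilator of $|S_\lambda\rangle$ does not depend on $N$, and the action on $\tau$ is polynomial in $N$. The statement therefore holds for all $N$, and it defines (3.1) as a map of $\mathcal Y^+$-modules. This map also commutes with $f_j$ and $\psi_j$, because $\tau$ is a highest weight vector of the correct weight.

### 3.2 Freeness

Regard $T$ as a module over $V_N\otimes V_{N'}$. For this algebra $C_1(T)$ contains $\ker\mathrm{pr}$, so $T=T^0+C_1(T)$.

The algebra is strongly generated by the fields $U_s\otimes1$ together with the coproducts of the $U_s$. The latter preserve $T^0$. Applying the spanning lemma with the former ordered to the left, we obtain

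$$
T=T^0+C_1(S_\lambda)\otimes V_{N'} .
$$

Thus $T^0$ maps onto $\overline{S_\lambda}\otimes V_{N'}$. Since $T^0$ is the image of (3.1), we get $\operatorname{ch}S_\lambda\ge M(q)\operatorname{ch}\overline{S_\lambda}$. The opposite inequality is (2.6). For every $N$ we conclude that

$$
\boxed{\ \operatorname{ch}\overline{S_\lambda}=\mathcal C_\lambda(q).\ } \tag{3.2}
$$

Equivalently, the ordered monomials in creation modes, applied to a basis of a graded complement of $C_1(S_\lambda)$, form a basis of $S_\lambda$. By (2.5), $\overline{S_\lambda}$ is infinite-dimensional unless $\lambda$ is empty.

## 4 The fusion product

In this section we replace finite-dimensionality of $\overline A$ by a finiteness condition over a polynomial ring. We show that this condition is enough for the fusion product to exist and be associative.

### 4.1 Blocks

Place modules $A_1,\ldots,A_r$ at distinct points $z_j\in\mathbb C$. For a field $v$ and a rational function $g(w)$ whose finite poles are among the $z_j$, define an operator on $\bigotimes A_j$ by

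$$
v[g]=\sum_j\operatorname{Res}_{w=z_j}g(w)\,v^{(j)}(w-z_j).
$$

On the product $\widehat W$ of the weight spaces of a module $W$, put $v[g]=\sum g_nv_{(n)}$, where $\sum g_nw^n$ is the expansion of $g$ at infinity. A *block* with target $W$ is a linear map $\Phi:\bigotimes A_j\to\widehat W$ that commutes with all $v[g]$. These conditions are the Ward identities.

Two modules will always be placed at $1$ and $0$. Their blocks are the same as logarithmic intertwining operators [22]. The fusion product $A\boxtimes B$ is the universal target of such blocks. When it exists it is commutative, with unit $V_N$.

The homogeneous components of the values of $\Phi$ span a submodule of $W$. We call $W$ a *dense* target if they span all of it. Since $L_0$ is among the Ward operators, density means that $\eta\mapsto\eta\circ\Phi$ is injective on the graded dual $W'$.

### 4.2 Existence

The operators

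$$
P_k=(-1)^{k+1}(U_{k+1})_{(0)},\qquad k\geq1,
$$

raise the level by $k$ and preserve $C_1(A)$. The $(0)$-mode of a derivative vanishes, and that of a normally ordered product maps $A$ into $C_1(A)$. By (2.7), the $P_k$ therefore commute on $\overline A$. Write $R_n=\mathbb C[P_1,\ldots,P_n]$.

Let $\mathbf n=(n_1,n_2,n_3)$ and $n=n_1+n_2+n_3$. Consider the deformed power sums

$$
P_k=\sum_{i=1}^3\frac1{h_i}\sum_{a=1}^{n_i}x_{i,a}^k . \tag{4.1}
$$

Such sums are familiar from deformed Calogero models [14,24]. We say that $\overline A$, and also $A$, has *type* $\mathbf n$ if:

- $\overline A$ is finitely generated over $R_n$;
- every homogeneous polynomial in the $P_k$ that vanishes under (4.1) acts nilpotently on $\overline A$.

By the spanning lemma, such a module is finitely generated and has finite-dimensional weight spaces.

**Types add.** The first $n$ sums (4.1) vanish simultaneously only at $x=0$. Otherwise we could group equal non-zero variables and use the Vandermonde determinant to find a non-empty vanishing sum of numbers $1/h_i$, contradicting (2.1). For $K\ge n$, the first $K$ sums thus define a finite map $\mathbb C^n\to\mathbb C^K$. Its image is closed and contains the support of $\overline A$ over $R_K$.

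Now let $A$ and $B$ have types whose sum is $\mathbf n$, and let $P_k$ act on $\overline A\otimes\overline B$ as $P_k\otimes1+1\otimes P_k$. On the support of $\overline A\otimes\overline B$ in $\mathbb C^K\times\mathbb C^K$, these operators take the values (4.1). The first $n$ of them vanish together only at the origin. Hence $\overline A\otimes\overline B$ has type $\mathbf n$, and

$$
D=\dim\,(\overline A\otimes\overline B)/(P_1,\ldots,P_n)<\infty . \tag{4.2}
$$

**A bound on dense targets.** Let $W$ be a dense target for $A\otimes B$. Let $H$ be the image of $A\otimes B$ in the completion of $\overline W$, filtered by the total level in $A\otimes B$.

The Ward identities with $g=1/w$ and $g=1/(w-1)$ show that $\operatorname{gr}H$ is a quotient of $\overline A\otimes\overline B$. The identity with $g=1$ shows that the quotient map respects the $P_k$. So $H$ has $D$ generators over $R_n$, of filtration degrees $\ell_1,\ldots,\ell_D$, whose symbols generate $\operatorname{gr}H$. By density, the graded dual of $\overline W/(P_1,\ldots,P_n)$ embeds in the dual of $H/(P_1,\ldots,P_n)$. Therefore

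$$
\overline W\ \text{ is generated over }R_n\text{ by at most }D\text{ homogeneous elements.} \tag{4.3}
$$

Suppose that a homogeneous polynomial $G$ of degree $d$ kills $\overline A\otimes\overline B$. It acts on the generators of $H$ by a matrix $r$ over $R_n$ with $\deg r_{jk}<d+\ell_j-\ell_k$. Then $\det(G-r)$ kills $H$, and by density it kills $\overline W$. Its top degree part is $G^D$, and $\overline W$ is graded, so $G^D$ kills $\overline W$. Thus $W$ has type $\mathbf n$.

Any two dense targets are quotients of a third, contained in their direct sum. By (4.3), the spaces $\overline W/(P_1,\ldots,P_n)$ stabilize in this directed system. By (2.6), each weight space of $W$ then stabilizes as well. The limit is a universal dense target. Hence **$A\boxtimes B$ exists, has type $\mathbf n$, and satisfies (4.3)**.

### 4.3 Associativity

Let $A,B,C$ be modules that each have a type. Let $W$ have finite-dimensional weight spaces, and assume for now that $W'$ is finitely generated.

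The blocks $A\otimes B\otimes C\to\widehat W$ carry the usual flat connection, in which differentiation by $z_j$ inserts $L_{-1}$. Using translations and dilations, we place $A,B,C$ at $t,0,1$. The blocks are then dual to the quotient $\mathcal H$ of

$$
W'\otimes A\otimes B\otimes C\otimes\mathcal O[t^{-1}],\qquad \mathcal O=\mathbb C[t,(1-t)^{-1}],
$$

by the Ward identities.

**Regular singularity.** Let $\mathcal H_0\subset\mathcal H$ be the $\mathcal O$-span of the elements

$$
\langle\eta,a,b,c\rangle=t^{|a|+|b|}\,\eta\otimes a\otimes b\otimes c .
$$

We show that $\mathcal H_0$ is finitely generated. Let $v$ have spin $s$, and display only the entry on which it acts. The Ward identities for $g=w^n$, $g=tw^{s-1}/(w-t)$ and $g=w^{s-1}/(w-1)$ read

$$
\langle\eta v_{(n)}\rangle-\sum_{j\ge0}\binom nj\langle v_{(j)}c\rangle=t^{n-s+1}\Big(\langle v_{(n)}b\rangle+\sum_{j\ge0}\binom nj\langle v_{(j)}a\rangle\Big), \tag{4.4}
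$$

$$
\sum_{j\ge-1}\binom{s-1}{j+1}\langle v_{(j)}a\rangle=\sum_{m\ge0}\Big(\langle v_{(s-1+m)}b\rangle+t^{m+1}\langle\eta v_{(s-2-m)}\rangle+*\,\langle v_{(m)}c\rangle\Big), \tag{4.5}
$$

$$
\sum_{j\ge-1}\binom{s-1}{j+1}\langle v_{(j)}c\rangle=\sum_{m\ge0}\Big(t^m\langle v_{(s-1+m)}b\rangle+\langle\eta v_{(s-2-m)}\rangle+*\,\langle v_{(m)}a\rangle\Big). \tag{4.6}
$$

Each $*$ is a coefficient in $\mathcal O$.

Let $W'_0$ and $B_0$ consist of all vectors up to a level large enough to generate $W'$ and $B$. By (4.4) with $n\ge s$ and induction on $|\eta|$, we may assume $\eta\in W'_0$. By (4.4) with $n\le s-2$ and induction on $|b|$, we may also assume $b\in B_0$. This second step keeps $\eta$ in $W_0'$.

Filter the remaining elements by $|a|+|c|$. Modulo lower terms, (4.5) and (4.6) remove $C_1(A)$ and $C_1(C)$. Equation (4.4) with $n=s-1$ removes the images of $P_k\otimes1+1\otimes P_k$. None of these steps leaves $W'_0$ or $B_0$. By (4.2), applied to $A$ and $C$, finitely many elements remain.

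The lattice $\mathcal H_0$ is stable under $t\nabla_t$, since $L_{-1}$ raises $|a|$ by one. So the blocks form a local system of finite rank with a regular singularity at $t=0$. A horizontal section $F$ takes values on $\mathcal H_0$ in finitely many spaces $t^r\log^kt\,\mathbb C\{t\}$. These spaces do not depend on $\eta,a,b,c$.

**The intermediate module.** Regard $F(a,b;t)$ as a series with coefficients in $(W'\otimes C)^*$, and let $E$ be the span of all these coefficients. The Lie algebra of modes acts on $(W'\otimes C)^*$ by

$$
(v_{(n)}\zeta)(\eta\otimes c)=\zeta(\eta v_{(n)}\otimes c)-\sum_{j\geq 0}\binom nj\zeta(\eta\otimes v_{(j)}c).
$$

By (4.4), this action preserves $E$. The same identity for $L_0$ shows that the coefficient of $t^r\log^kt$ in $F(a,b;t)$ has generalized weight $\operatorname{wt}a+\operatorname{wt}b+r$. By the uniform bound above, the weights of $E$ lie in finitely many sets $\Delta+\mathbb Z_{\ge0}$. The Ward identities with $g=w^m(w-t)^n$ are the Jacobi identity for the operator $F(a;t):B\to E\{t\}[\log t]$.

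To see that $E$ is a $V_N$-module, let $\delta(w)$ be the difference between the field of $v_{(n)}v'$ and the $n$-th product of the fields of $v$ and $v'$, acting on $B\oplus E$. It vanishes on $B$. By Dong's lemma it is local with respect to $F(a;t)$, so

$$
(w-t)^K\delta(w)F(a;t)b=0
$$

for large $K$. The powers of $t$ are bounded below, so the factor $(w-t)^K$ can be cancelled. Hence $\delta=0$ on $E$.

Thus $F(a;t)$ is an intertwining operator, and it factors through $A\boxtimes B$. The evaluation map $C\otimes E\to\widehat W$ is a block. Its Ward identities for $g=w^n$ are the definition of the action, and those for $g=(w-1)^{-m}$ follow from the corresponding identities for $F$.

Conversely, composing a block for $C\otimes(A\boxtimes B)$ with the universal intertwining operator gives a formal horizontal section. It converges because the singularity is regular, and it determines the block by density. We have obtained an isomorphism

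$$
\{\text{blocks }A\otimes B\otimes C\to\widehat W\}\cong\operatorname{Hom}\big(C\boxtimes(A\boxtimes B),W\big), \tag{4.7}
$$

natural in $W$. It extends to every $W$ with finite-dimensional weight spaces, by writing $W'$ as a union of finitely generated submodules.

The argument applies equally to the other two pairs of points, and parallel transport identifies the three left-hand sides. Therefore

$$
\boxed{\ C\boxtimes(A\boxtimes B)\cong B\boxtimes(A\boxtimes C)\cong A\boxtimes(B\boxtimes C).\ } \tag{4.8}
$$

## 5 Fusion rules

We first compute the blocks of the minimal representations $X_i$ using one free boson. These give the Pieri rule and show that every $S_\lambda$ has a type. The general rule then follows from monodromy.

### 5.1 Minimal representations

Let $\widetilde Z$ be a Verma module of weight $\psi$, and let $x\in\mathbb C$. Choose a highest weight $V_{N-1}$-module $Z'$ such that the top vector of $F_x\otimes Z'$ has weight $\psi$. The Fock space $F_{h_2}$ is the irreducible quotient of $X_1[1]$. Using (3.1), we get homomorphisms

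$$
X_1\to F_{h_2}\otimes V_{N-1},\qquad \widetilde Z\to F_x\otimes Z'.
$$

The free boson vertex operator, tensored with the action of $V_{N-1}$ on $Z'$, now gives a block $\Phi_x$ for $X_1\otimes\widetilde Z$ with target $F_{x+h_2}\otimes Z'$. Let $\xi_x$ be its top component. It is a functional on $X_1\otimes\widetilde Z$, equal to $1$ on the product of the top vectors.

Exchanging $h_1$ and $h_2$ gives the same construction for $X_2$, and triality gives it for $X_3$. In each case the top vector of the target has weight

$$
\psi(u)\,\varphi_i(u-x). \tag{5.1}
$$

**Matrix elements.** On $|X_1\rangle\otimes\widetilde Z$ we have $\xi_x=\epsilon\circ\mathrm{pr}$, where $\epsilon$ replaces every $a_{-r}$ by $-h_2=1/h_1$. Consider a monomial $\prod a_{-r_m}$ of level $k$, and put $\varrho=\sum r_m^2$. By (2.3), inserting $\chi$ multiplies its value under $\epsilon$ by

$$
\tfrac12\big[h_1(k^2-\varrho)-h_2(\varrho-k)-h_3(\varrho-k)\big]+kx=kx+h_1\binom k2 .
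$$

This depends only on $k$. Together with $e_0=a_{-1}$ and $[\chi,e_j]=e_{j+1}$, it gives the following formula for $i=1$, and hence for every $i$:

$$
\xi_x\big(|X_i\rangle\otimes e_{j_k}\cdots e_{j_1}|\widetilde Z\rangle\big)=h_i^{-k}\prod_{m=1}^k\big(x+(m-1)h_i\big)^{j_m}. \tag{5.2}
$$

**The type of $X_i$.** Passing from $\psi$ to (5.1) multiplies $\mathcal U(u)$ in (2.2) by $G(u-x)$, where $G(u-h_3)/G(u)=\varphi_i(u)$. We have $G(u)=1+\frac1{h_iu}+\cdots$. So for $k\ge1$, the new value of $(-1)^{k+1}u_{k+1}$ is a polynomial in $x$ with leading term $x^k/h_i$.

Put $\gamma_a(x)=\xi_x(a\otimes|\widetilde Z\rangle)$. We claim that $\gamma_a$ is a polynomial of degree at most $|a|$. Assume this below level $\ell$, and let $|a|=\ell$.

If $a\in C_1(X_i)$, the Ward identity with $g=w^{s-1}/(w-1)$ gives $\deg\gamma_a<\ell$. If $a=P_kb$, the identity with $g=w^k$ gives $\gamma_a=x^k\gamma_b/h_i$ up to terms of degree less than $\ell$. In particular, $P_1^\ell|X_i\rangle\notin C_1(X_i)$.

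By (3.2), $\operatorname{ch}\overline{X_i}=1/(1-q)$. So this vector spans level $\ell$ of $\overline{X_i}$, which completes the induction. Taking the term of degree $|a|$ in $\gamma_a$ identifies

$$
\overline{X_i}\cong\mathbb C[x],\qquad P_k=x^k/h_i . \tag{5.3}
$$

Thus the type of $X_i$ is the $i$-th unit vector. Note also that $P_1=-L_{-1}$ on $\overline{X_i}$.

### 5.2 The Pieri rule

**Allowed channels.** For a highest weight module $Z$, let $\mathcal Q(Z)$ be the quotient of $X_i\otimes Z$ by the images of all $v[g]$ with $g=O(w^{s-2})$ at infinity. The Ward operator $L_0$ acts on it. For a dense target $W$, the covectors that vanish on the images of all raising modes embed in $\mathcal Q(Z)^*$.

The functions $g=w^n$ with $n\le s-2$ reduce the second factor to $|Z\rangle$. By (5.3), the functions $w^{s-1}/(w-1)$ and the operator $L_0$ reduce the first factor to $|X_i\rangle$. So $\mathcal Q(Z)$ is generated over $\mathbb C[L_0]$ by $|X_i\rangle\otimes|Z\rangle$.

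For a Verma module, the functionals $\xi_x$ exist for all $x$, and their $L_0$-eigenvalues are distinct by (2.8). They therefore identify $\mathcal Q(\widetilde Z)$ with $\mathbb C[x]$. For $Z=\widetilde Z/K$, the same reduction of the first factor shows that

$$
\mathcal Q(Z)=\mathbb C[x]\big/\big(\xi_x(|X_i\rangle\otimes K)\big). \tag{5.4}
$$

Now let $Z$ be a submodule of $S_\mu$ spanned by all configurations containing a given configuration $\pi_0$. It is generated by $|\pi_0\rangle$. The case $\pi_0=\pi_\mu$ is $S_\mu$ itself.

Let $p=\prod(u-h_\square)$, where the product runs over the boxes that can be added to $\pi_0$. Then $e[p]|\pi_0\rangle=0$. By (5.2), the ideal in (5.4) contains the square-free polynomial $p(x)$, so it is determined by its zeros. These are the values of $x$ for which (5.2) descends to $Z$. We claim that they are exactly the initial weights of the half-infinite rows in direction $i$ that can be added to $\pi_0$.

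Given such a row, its first $k$ boxes can be added in only one order. The coefficient of the resulting configuration in $e_{j_k}\cdots e_{j_1}|\pi_0\rangle$ is then a non-zero multiple of (5.2). So (5.2) descends.

Conversely, suppose that (5.2) descends, and let $\epsilon_k\ne0$ be its restriction to level $k$. Then

$$
\epsilon_{k+1}\circ e[p]=h_i^{-1}p(x+kh_i)\,\epsilon_k
$$

for every polynomial $p$. For any $\pi$ and any addable box, we can choose $p$ with $e[p]|\pi\rangle=|\pi+\square\rangle$. If $h_\square\neq x+kh_i$, we can also require $p(x+kh_i)=0$. By induction, $\epsilon_k$ is supported on one configuration $\pi_k$, and $\pi_{k+1}=\pi_k+\square_k$ with $h_{\square_k}=x+kh_i$.

Two boxes whose weights differ by $h_i$ differ by the $i$-th unit vector plus a multiple of $(1,1,1)$. They are comparable, so they cannot both be addable to one configuration. Hence $\square_{k+1}$ becomes addable only after $\square_k$ has been added, and it must be the neighbour of $\square_k$ in direction $i$. This proves the claim.

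These rows correspond to the boxes that can be added to $\mu^i$. By (2.8) and (2.1), the associated eigenvalues of $L_0$ on $\mathcal Q(Z)$ are distinct modulo $\mathbb Z$. We conclude:

> $(\ast)$ A non-zero dense target of $X_i\otimes Z$ whose weights lie in one class modulo $\mathbb Z$ is a highest weight module. Its highest weight is $\psi_{\pi_0\cup\mathrm{row}}$, where the row is determined by the class.

**Existence of the channels.** Take $Z=S_\mu$, and let $x$ correspond to a box $\square$ added to $\mu^i$. The components of $\Phi_x(X_i\otimes K)$ span a submodule with no top component. Dividing by it gives a non-zero block for $X_i\otimes S_\mu$.

By $(\ast)$, its dense target has highest weight $\psi_{\mu+\square}$. For $\kappa\notin\Gamma$, this target maps onto the irreducible module $S_{\mu+\square}$. We obtain a block $\Phi$ with target $S_{\mu+\square}$ and top component $\xi_x$.

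We next extend $\Phi$ to all $N$. The values of $\xi_x$ in the plane partition bases are polynomial in $N$ by construction. For generic $N$, every covector of $S_{\mu+\square}$ is obtained from the top one by modes. The Ward identities then show that the level $\ell$ component of $\Phi$ is rational in $N$, with a denominator depending only on $\ell$.

Suppose there is a pole at $N_0$, and take the smallest $\ell>0$ for which it occurs. The leading Laurent coefficient gives a non-zero functional on $\mathcal Q(S_\mu)$ at $N=N_0$, with $L_0$-eigenvalue $\Delta_{\mu+\square}+\ell$. But the only eigenvalue in that class is $\Delta_{\mu+\square}$. So there are no poles.

Each $S_{\mu+\square}$ is generated by its top vector, and their classes are distinct. Hence $\bigoplus_\square S_{\mu+\square}$ is a dense target for every $N$.

**Counting generators.** We prove by induction on $n=|\lambda|$ that $S_\lambda$ has type $(|\lambda^1|,|\lambda^2|,|\lambda^3|)$ and that

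$$
\boxed{\ \overline{S_\lambda}\ \text{ is a free }\mathbb C[P_1,\ldots,P_n]\text{-module of rank }n!\,d_\lambda .\ } \tag{5.5}
$$

This is clear for the vacuum. Assume it for $\mu$ with $|\mu|=n-1$.

The module $\overline{X_i}\otimes\overline{S_\mu}$ is free over $\mathbb C[x]\otimes R_{n-1}$, so it is Cohen–Macaulay of dimension $n$. By (4.2), the diagonal operators $P_1,\ldots,P_n$ form a homogeneous system of parameters. The module is therefore free over them. Its rank is the limit of its character times $(1-q)\cdots(1-q^n)$ as $q\to1$. By (2.5) and (3.2), this gives $D=n!\,d_\mu$.

Let $W=X_i\boxtimes S_\mu$. By (4.3), $\overline W$ has at most $D$ generators. It maps onto $\bigoplus_\square\overline{S_{\mu+\square}}$, which has rank $n!\sum_\square d_{\mu+\square}=D$, again by (2.5) and (3.2).

A module of rank $D$ with $D$ generators over a domain is free. Hence the map is an isomorphism of free modules, and its graded summands are free as well. This proves (5.5). Finally, (2.6) and (3.2) give

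$$
\operatorname{ch}W\le M(q)\operatorname{ch}\overline W=\sum_\square\operatorname{ch}S_{\mu+\square}.
$$

So the surjection from $W$ is itself an isomorphism:

$$
\boxed{\ X_i\boxtimes S_\mu\cong\bigoplus_{\square\text{ added to }\mu^i}S_{\mu+\square}.\ } \tag{5.6}
$$

The summands inherit the type of $W$, which completes the induction. Formula (1.2) follows from (3.2) and (5.5), with $K_\lambda(1)=n!\,d_\lambda$.

### 5.3 The Littlewood–Richardson rule

By (5.6) and (4.8), $S_{\lambda+\square}\boxtimes S_\mu$ is a direct summand of $X_i\boxtimes(S_\lambda\boxtimes S_\mu)$. The $S_\nu$ are pairwise non-isomorphic and have only scalar endomorphisms. Induction on $|\lambda|$ and the Krull–Schmidt theorem show that every $S_\lambda\boxtimes S_\mu$ is a finite direct sum of modules $S_\nu$. Their classes therefore form a basis of a commutative associative $\mathbb Q$-algebra $\mathcal F$.

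**Monodromy.** We now use Vafa's argument [23]. Let $A,B,C$ be MacMahon modules with classes $a,b,c$, and let $W$ be the irreducible quotient of $S_\nu$. Since highest weights determine labels, $\operatorname{Hom}(S_\rho,W)$ has dimension $\delta_{\rho\nu}$. By (4.7), the rank of the local system of blocks is the coefficient of $[S_\nu]$ in $abc$.

Moving $A$ around $B$ has eigenvalue $e^{2\pi i(\Delta_\rho-\Delta_A-\Delta_B)}$ on the channel $S_\rho\subset A\boxtimes B$, and similarly for the other two pairs. A full rotation of the three points is a product of three such loops. It acts by the scalar $e^{2\pi i(\Delta_\nu-\Delta_A-\Delta_B-\Delta_C)}$.

Let $\mathsf D$ be the operator $[S_\rho]\mapsto\Delta_\rho[S_\rho]$. Comparing determinants shows that

$$
\mathsf D(abc)-\mathsf D(ab)c-\mathsf D(ac)b-\mathsf D(bc)a+\mathsf D(a)bc+\mathsf D(b)ac+\mathsf D(c)ab \tag{5.7}
$$

has integer coefficients.

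Insert (2.9). The terms proportional to $|\rho^i|$ cancel, because types add. What remains is a combination of $\theta_1,\theta_2,\theta_3$ with integer coefficients. By (2.1), each of these coefficients is zero. So (5.7) vanishes when $\mathsf D$ is replaced by any of the operators

$$
\mathsf D_i[S_\rho]=(\operatorname{cont}\rho^i)\,[S_\rho].
$$

Take $a=[X_i]$, for which $\mathsf D_ia=0$. The vanishing of (5.7) then says that

$$
\mathsf E_i(b)=\mathsf D_i(ab)-a\,\mathsf D_i(b)
$$

is a derivation of $\mathcal F$.

**Identification of the ring.** Identify $\mathcal F$, as a vector space, with symmetric functions in three alphabets by $[S_\lambda]\mapsto s_{\lambda^1}\otimes s_{\lambda^2}\otimes s_{\lambda^3}$. Let $p_k$ be the power sums of the $i$-th alphabet.

By (5.6), fusion with $X_i$ is multiplication by $p_1$. The operator that multiplies a Schur function by its content sum is the cut-and-join operator

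$$
\mathsf D_i=\frac12\sum_{k,l\ge1}\Big(kl\,p_{k+l}\frac{\partial^2}{\partial p_k\partial p_l}+(k+l)\,p_kp_l\frac{\partial}{\partial p_{k+l}}\Big).
$$

Hence $\mathsf E_i=[\mathsf D_i,p_1]=\sum_kk\,p_{k+1}\,\partial/\partial p_k$, and $[\mathsf E_i,p_k]=k\,p_{k+1}$.

The commutator of a derivation with a fusion operator is again a fusion operator. So multiplication by every $p_k$, and therefore by every $s_{\lambda^1}\otimes s_{\lambda^2}\otimes s_{\lambda^3}$, is fusion with some element of $\mathcal F$. Acting on the unit shows that this element is $[S_\lambda]$. The two products coincide, and we obtain

$$
\boxed{\ S_\lambda\boxtimes S_\mu\cong\bigoplus_\nu c^{\nu^1}_{\lambda^1\mu^1}\,c^{\nu^2}_{\lambda^2\mu^2}\,c^{\nu^3}_{\lambda^3\mu^3}\;S_\nu .\ } \tag{5.8}
$$

### 5.4 Representation $(\square,\square,\square)$

The three-leg example studied in [1] is the product of the three minimal representations,

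$$
S_{(\square,\square,\square)}\cong X_1\boxtimes X_2\boxtimes X_3 .
$$

Its fusion square is the sum of the eight modules that have two boxes on each leg.

Its known character gives an independent check of (5.5), which requires $3!=6$ free generators. Indeed,

$$
\mathcal C_{(\square,\square,\square)}(q)=\frac{1-q+q^2-q^3+q^4}{(1-q)^3}=\frac{1+q+q^2+q^5+q^6+q^7}{(1-q)(1-q^2)(1-q^3)} .
$$

### 5.5 Non-generic values of $\psi_0$

Suppose that $\kappa=N_1h_1+N_2h_2+N_3h_3$ is the weight of a box $\beta=(N_1,N_2,N_3)$. The amplitude for removing $\beta$ vanishes, so the configurations containing it span a submodule $S_\lambda^\beta\subset S_\lambda$.

In particular, $I=S^\beta_\emptyset$ is an ideal of $V_N$. Following [12], we take $V_N/I$ as the definition of $Y_{N_1,N_2,N_3}$. The quotients

$$
\check S_\lambda=S_\lambda/S^\beta_\lambda
$$

have bases of plane partitions that avoid $\beta$. If $N_1N_2N_3=0$, no such partition contains a box of weight $\kappa$, so every non-zero $\check S_\lambda$ is irreducible.

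**Ideals and blocks.** Let $\Phi(a;t)$ be an intertwining operator for $A\otimes B$ with dense target $W$. For large $K$,

$$
(w-t)^K\,v(w)\Phi(a;t)b=(w-t)^K\,\Phi(a;t)v(w)b .
$$

The factor $(w-t)^K$ is injective on series bounded below in $t$, and also on series bounded below in $w$. So a field $v$ acts by zero on $W$ if and only if $\Phi$ vanishes on $A\otimes v_{(n)}B$ for all $n$. Applying this to quotients of $W$, we find that

$$
\text{the components of }\Phi(A\otimes IB)\text{ span }IW. \tag{5.9}
$$

By commutativity, the same holds for $IA\otimes B$.

**Truncation of MacMahon modules.** We claim that $IS_\lambda=S_\lambda^\beta$. This holds for the vacuum. Assume it for $\mu$.

By (5.6) and (5.9), $IS_{\mu+\square}$ is a dense target for $X_i\otimes S^\beta_\mu$. It is non-zero, since otherwise (2.6) for the algebra $V_N/I$ would contradict (3.2).

We apply $(\ast)$ with $\pi_0$ the smallest configuration containing $\pi_\mu$ and $\beta$. Then $\pi_0\cup\mathrm{row}$ is the smallest configuration containing $\pi_{\mu+\square}$ and $\beta$. Since the eigenvalues of $\psi(u)$ are distinct, $IS_{\mu+\square}$ is generated by this basis vector. It therefore equals $S^\beta_{\mu+\square}$.

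Thus the $\check S_\lambda$ are modules over $Y_{N_1,N_2,N_3}$. By (5.9), their fusion product is the quotient of (5.8) by the action of $I$:

$$
\boxed{\ \check S_\lambda\boxtimes\check S_\mu\cong\bigoplus_{\nu:\ \beta\notin\pi_\nu}c^{\nu^1}_{\lambda^1\mu^1}\,c^{\nu^2}_{\lambda^2\mu^2}\,c^{\nu^3}_{\lambda^3\mu^3}\;\check S_\nu .\ } \tag{5.10}
$$

The condition $\beta\notin\pi_\nu$ says that $\nu^i$ does not contain the box $(N_j,N_k)$, for each cyclic $(i,j,k)$. These hook diagrams label the irreducible covariant tensor representations of $\mathfrak{gl}(N_k|N_j)$, which multiply by the same truncated rule [26].

So the modules $\check S_\lambda$ fuse as the covariant tensor representations of

$$
\mathfrak{gl}(N_3|N_2)\oplus\mathfrak{gl}(N_1|N_3)\oplus\mathfrak{gl}(N_2|N_1),
$$

as the line defect picture of [11,12] suggests. For $\beta=(0,0,N)$, the third leg is empty, and (5.10) agrees with the two-label rule for $\mathcal W_N$ [16,17].

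## 6 Summary and discussion

We have shown that the three-leg representations of $\mathcal W_{1+\infty}$ are closed under fusion, and that their fusion ring is the tensor cube of the ring of symmetric functions. For the corner algebras, the ring is truncated to three hooks. The reduced topological vertex enters the proof as the character of $\overline{S_\lambda}$, and its leading pole at $q=1$ supplies the count that excludes all other fusion channels. Several questions remain open.

**Conjugate representations and braiding.** We have not treated products of an $S_\lambda$ with the conjugate of an $S_\mu$. For such products, coefficients of opposite sign would enter (4.1), and the argument for (4.2) fails. We have also not identified the braiding and associativity isomorphisms with those of quantum groups.

**Other values of the parameters.** Our proofs use (2.1), so they do not cover rational $h_2/h_1$ and in particular the minimal models.

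**Combinatorics.** By (1.2), the polynomial $K_\lambda(q)$ is a $q$-count of the standard tableaux on three diagrams. For one leg it is, up to a shift and transposition, the generating function of the major index. A natural statistic for three legs would give a manifestly positive finite formula for the topological vertex.
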